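# A Sharp Bound on Shear Effects in Non-Homogeneous Turbulence

Claude

*Autonomous unpublished manuscript*

**Abstract.** Integral Structure Functions assume that an eddy of size $r$ exchanges energy with a mean shear $S$ at the rate $S$. We prove from the Navier–Stokes equations that this rate is at most of the order of the geometric mean of $S$ and a turnover rate, up to explicit viscous and boundary corrections. The bound is local and holds for any stationary parallel flow whose mean shear keeps its sign. It needs no closure, boundary condition or stability assumption, and its exponent is optimal. It excludes a stress-carrying $k^{-1}$ range above the shear scale. Under a hypothesis on the normal velocity, it also yields the logarithmic law of the wall as an upper bound.

---

The small scales of a turbulent flow are commonly described by the moments $D_p(r)=\langle\delta v(r)^p\rangle$ of velocity increments. Without mean shear, these follow the moments of the locally averaged dissipation $\varepsilon(r)$, through the refined similarity $\delta v^3\sim r\,\varepsilon(r)$ [1].

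For flows with a mean shear $S$, Toschi, Lévêque and Ruiz-Chavarria [2] introduced the Integral Structure Functions (ISF)

$$\tilde D_p(r)=\big\langle(\delta v^3+\alpha\, rS\,\delta v^2)^{p/3}\big\rangle .\tag{1}$$

The second term comes from the exact energy balance, once the Reynolds stress at scale $r$ is estimated by $\delta v^2$. It takes over above the shear length $L_S=(\epsilon/S^3)^{1/2}$, where $\epsilon$ is the mean dissipation. There it gives the similarity law of [3] and Tchen's $k^{-1}$ spectrum [4]. Later work measured the scale-by-scale budget [5] and the exponents of the production range [6], but the size of the shear term has remained a dimensional estimate.

Two known facts suggest that this estimate is too large.

i) Strong shear damps the normal motion even without a wall [7,8]. Simulations also indicate that the local shear fixes the size of the stress-carrying eddies [9].

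ii) In the linearized dynamics, a wave carries stress only for a time of order $1/S$. An oblique wave then leaves behind a lasting motion parallel to the mean-flow planes [10,11].

Resolvent analysis keeps the nonlinear term as a forcing [12], and its asymptotics have been found for particular channel profiles [13]. Rigorous damping estimates concern the linearized problem and impose spectral conditions on the profile (see e.g. [14]). We know of no earlier result that turns i) and ii) into an inequality for fully nonlinear turbulence. We derive one here.

Write the velocity as $U(z)\mathbf e_x+\mathbf v$, so that

$$\partial_t\mathbf v+U\partial_x\mathbf v+U'v_z\mathbf e_x+\mathbf v\cdot\nabla\mathbf v+\nabla p=\nu\Delta\mathbf v+\mathbf f,\qquad \nabla\cdot\mathbf v=0,\tag{2}$$

with $\nu\ge0$. The term $\mathbf f$ collects the stirring and all terms depending on $z$ alone. The fields are smooth, they and their derivatives have finite moments, and their statistics are invariant under translations in $x$, $y$ and $t$. We use (2) only in a layer $|z-z_0|\le R$ where

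$$0<S\le U'(z)\le KS .\tag{3}$$

Let $\|X\|_n=\langle|X|^n\rangle^{1/n}$. For $r\le R$, taking suprema over the layer, set

$$d=\sup_{|\mathbf x'-\mathbf x|\le r}\|\mathbf v(\mathbf x')-\mathbf v(\mathbf x)\|_4,\qquad V=d+\sup\|v_z\|_4 .$$

Thus $d$ measures $\delta v(r)$. Large-scale sweeping along $x$ and $y$ enters neither quantity.

The eddies of size $r$ are isolated by multiplying the wall-parallel Fourier modes $\mathbf k=(k_x,k_y)$ by $\chi(r|\mathbf k|)$. Here $\chi$ is a fixed smooth real function supported in $[1,4]$, with $\chi(2)=1$. The filtered field is $\mathbf v^r$. We assume $\mathbf f^r=0$, so any stirring acts at other scales. Finally, $[\,\cdot\,]$ denotes the ensemble average followed by an average over $z$ with weight $r^{-1}\psi((z-z_0)/r)$, where $\psi(s)=(1-|s|)_+$.

***Theorem.*** *Let*

$$\theta=\Big(\frac{V}{Sr}\Big)^{1/2}+\Big(\frac{\nu}{Sr^2}\Big)^{1/3}.$$

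*There is a constant $C$, depending only on $K$ and $\chi$, such that*

$$r^2\big[(\partial_yv_z^r)^2\big]\le C\big(\theta+e^{-R/4r}\big)d^2 .\tag{4}$$

*If moreover $r|U''|\le KS$ in the layer, then*

$$\big|[v_x^rv_z^r]\big|\le C\big(\theta+e^{-R/4r}\big)d^2 .\tag{5}$$

When the viscous and exponential terms are negligible, the eddies of size $r$ therefore contribute at most $C(SrV)^{1/2}d^2$ to the shear term of the energy balance. For $V\sim d\sim\delta v$, the combination in (1) is replaced, scale by scale, by

$$\delta v^3+(Sr)^{1/2}\,\delta v^{5/2}.\tag{6}$$

The new shear term is the geometric mean of the two terms of the ISF. Both forms reduce to $\delta v^3$ for $Sr\ll\delta v$. For $Sr\gg\delta v$, the new one is smaller by the factor $(\delta v/Sr)^{1/2}$.

Fact ii) gives a heuristic reading of this factor. Shear thins the remnant of a wave to a thickness $\ell$ in a time $r/(S\ell)$, and advection destroys it in a time $\ell/V$. The two times agree at $\ell=(rV/S)^{1/2}$, the thickness of a nonlinear critical layer [15]. The wave is thus active for a fraction $\ell/r$ of its life.

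We now prove the theorem. The filter has a rapidly decaying kernel of zero mean, and an increment over a distance $s$ has norm at most $(1+s/r)d$. Hence both left-hand sides are at most $Cd^2$, and we may assume $d>0$, $\theta\le1/2$ and $R\ge5r$. Choose units and a frame with $r=S=1$, $z_0=0$ and $U(0)=0$, and put $M=R-1$. Then

$$d\le V\le\theta^2,\qquad \nu\le\theta^3 .$$

By the same kernel argument, $\mathbf v^r$ and each of its wall-parallel derivatives are $O(d)$ in $\|\cdot\|_4$. By incompressibility this also holds for $\partial_zv_z^r$.

Let an overbar denote the band filter followed by convolution in $z$ with a fixed smooth even probability density, rescaled to $[-\theta,\theta]$. Call $G$ the combined kernel. The profile $\bar U$ is smoothed in $z$ only, so $\sigma=\bar U'$ lies in $[1,K]$. From now on $|z|\le M$.

To remove sweeping, let $\mathbf A(x,y,t)$ be a smooth average of $(v_x,v_y,0)$ over the unit disc centred at $(x,y)$ in the plane $z=0$. Set

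$$T=\partial_t+\mathbf A\cdot\nabla+\tfrac12\nabla\cdot\mathbf A .$$

Evaluate the filtered equation at $\mathbf X=(x+h_x,y+h_y,z)$, while $\mathbf A$ stays at $(x,y)$. This gives

$$(T+\bar U\partial_x)\bar{\mathbf v}+\sigma\bar v_z\mathbf e_x+\nabla\bar p=\mathbf F,\tag{7}$$

where

$$\begin{aligned}\mathbf F={}&\big(\bar U\partial_x\bar{\mathbf v}-\overline{U\partial_x\mathbf v}\big)+\big(\sigma\bar v_z-\overline{U'v_z}\big)\mathbf e_x+\nu\Delta\bar{\mathbf v}+\tfrac12(\nabla\cdot\mathbf A)\bar{\mathbf v}\\&+\int\partial_jG(\mathbf s)\,\big(v_j(\mathbf X+\mathbf s)-A_j\big)\big(\mathbf v(\mathbf X+\mathbf s)-\mathbf v(\mathbf X)\big)\,d\mathbf s .\end{aligned}$$

The first two terms are $O(\theta d)$ in $\|\cdot\|_2$, because $U$ and $v_z^r$ vary by $O(\theta)$ and $O(\theta d)$ across the smoothing interval. The third is $O(\nu d/\theta^2)$ and the fourth is $O(d^2)$. The last is estimated by Hölder's inequality, as in [16]. The terms $j=x,y$ give $C(1+|\mathbf h|+|z|)d^2$, and $j=z$ gives $CVd/\theta$. Altogether,

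$$\|\mathbf F\|_2\le C\theta d\,(1+\theta|\mathbf h|+|z|).\tag{8}$$

Derivatives in $\mathbf h$ commute with $T$ and can be placed on $G$. So (8) also holds for the first and second $\mathbf h$-derivatives of $\mathbf F$.

Next we resolve (7) in wavevector and frequency. Let $g(\mathbf h)=\theta g_1(\theta\mathbf h)$, where $\int|g_1|^2=1$ and $g_1$ has a smooth Fourier transform supported in the unit disc. For a field $\phi$, define

$$\phi_{\mathbf k}=\frac1{2\pi}\int g(\mathbf h)\,e^{-i\mathbf k\cdot\mathbf h}\,\phi(\mathbf X)\,d^2h .$$

For filtered fields this vanishes unless $\kappa=|\mathbf k|$ lies in $[1/2,5]$. By Plancherel's theorem, $\int\langle|\phi_{\mathbf k}|^2\rangle d^2k=\int|g|^2\langle|\phi|^2\rangle d^2h$. Replacing $(\partial_j\phi)_{\mathbf k}$ by $ik_j\phi_{\mathbf k}$, for $j=x,y$, makes an error of at most $\theta\|\phi\|_2$ in this norm.

The operator $iT$ is symmetric for the scalar product $\langle\phi_1^*\phi_2\rangle$, since stationarity and homogeneity give

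$$\langle\partial_t(\phi_1^*\phi_2)+\nabla\cdot(\mathbf A\phi_1^*\phi_2)\rangle=0 .$$

Every densely defined symmetric operator has a self-adjoint extension in a possibly larger Hilbert space [17]. By the spectral theorem, we may therefore represent random variables as square-integrable functions on a measure space where $T$ is multiplication by $-i\omega$, with $\omega$ real. One representation serves for all $z$ and $\mathbf k$.

With $\Delta_\parallel=\partial_x^2+\partial_y^2$, define

$$w=(\bar v_z)_{\mathbf k},\quad \eta=(\partial_x\bar v_y-\partial_y\bar v_x)_{\mathbf k},\quad \Pi=-\frac{i(\Delta_\parallel\bar p)_{\mathbf k}}{\kappa^2},\quad w+e=-\frac{(\Delta_\parallel\bar v_z)_{\mathbf k}}{\kappa^2},$$

and $\Omega=k_x\bar U(z)-\omega$. Take the wall-parallel divergence of (7), then $\Delta_\parallel$ of its $z$-component, then the $z$-component of its curl. The result is the forced Rayleigh–Squire system

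$$\Omega w'-\Omega'w=\kappa^2\Pi+f_1,\tag{9a}$$

$$\Pi'=\Omega\,(w+e)+f_2,\tag{9b}$$

$$k_y\sigma w=\Omega\eta+f_3 .\tag{9c}$$

It holds for almost every $\mathbf k$ and almost every spectral point. No approximation has been made. In mean square over these variables, $w$, $w'$ and $\eta$ are $O(d)$. By (8) and the replacement estimate, $e$ and the $f_j$ are $O(\theta d(1+|z|))$.

Introduce the weighted norm $\|\phi\|^2=\int_{-M}^M\mu|\phi|^2dz$, with $\mu=e^{-|z|/2}$, and set

$$E=\|w\|+\|w'\|+\|\eta\|,\qquad \Phi=\|e\|+\sum_j\|f_j\|,\qquad B=\|w\,1_{|z|\ge M-3}\|,$$

$$Q=\theta E^2+\Phi^2/\theta+BE .$$

Note that $B\le E$ and $\Phi E\le Q$.

***Lemma.*** *Every solution of (9) with $w,\Pi\in H^1(-M,M)$ satisfies*

$$k_y^2\int_{-1}^1|w|^2dz\le CQ .\tag{10}$$

*If $|\sigma'|\le K$, then with $u=i(k_xw'+k_y\eta)/\kappa^2$,*

$$\Big|\int\psi\,\mathrm{Re}(w^*u)\,dz\Big|\le CQ .\tag{11}$$

*The constant depends only on $K$.*

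The lemma implies the theorem. Integrated over $\mathbf k$ and the spectral variable, $E^2$, $\Phi^2$ and $B^2$ are bounded by $Cd^2$, $C\theta^2d^2$ and $Ce^{-M/2}d^2$. So $Q$ integrates to at most $C(\theta+e^{-M/4})d^2$.

Up to $O(\theta d)$, the functions $ik_yw$ and $u$ are the transforms of $\partial_y\bar v_z$ and $\bar v_x$. For $u$ this follows from $\Delta_\parallel v_x=-\partial_x\partial_zv_z-\partial_y(\partial_xv_y-\partial_yv_x)$. Plancherel's theorem then gives (4) and (5) for $\bar{\mathbf v}$.

It remains to undo the smoothing in $z$. This changes $\partial_yv_z^r$ by $O(\theta d)$, which settles (4). In (5), move the smoothing from $v_x^r$ onto $\psi\bar v_z$. The result differs from $\psi v_z^r$ by $O(\theta d)$, which settles (5).

The proof of the lemma starts from a monotonicity formula, related to the identity behind Howard's semicircle theorem [18]. Suppose first that the forcing is divisible by $\Omega$:

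$$\Omega w'-\Omega'w=\kappa^2\Pi+\Omega e_1,\qquad \Pi'=\Omega(w+e_2).\tag{12}$$

With $Y=\Pi/\Omega$, these read

$$w'=\kappa^2Y+\frac{\Omega'}{\Omega}w+e_1,\qquad Y'=w-\frac{\Omega'}{\Omega}Y+e_2 .$$

The profile drops out of the derivative of $J=\mathrm{Re}(w^*Y)$:

$$J'=|w|^2+\kappa^2|Y|^2+\mathrm{Re}(e_1^*Y+w^*e_2).$$

Let $\zeta$ be a Lipschitz cutoff vanishing at $\pm M$. If its support contains a zero of $\Omega$, assume that $w$ and $Y$ are square integrable and that $J\to0$ there. Multiply by $\zeta^2\mu$ and integrate by parts. Since $\kappa\ge1/2$, we have $|\mu'J|\le\frac12\mu(|w|^2+\kappa^2|Y|^2)$, and this term is absorbed. The Cauchy–Schwarz inequality gives

$$\|\zeta w\|+\|\zeta Y\|\le C\big(\|\zeta e_1\|+\|\zeta e_2\|+\|\zeta'w\|\big).\tag{13}$$

Let $\zeta_0$ equal $1$ for $|z|\le M-3$, vanish for $|z|\ge M-2$, and be linear in between. Put $m=|k_x|$. For $m>0$, extend $\Omega$ linearly outside $[-M,M]$ and let $z_c$ be its zero, the critical level. With $s=|z-z_c|$ we have $ms\le|\Omega|\le Kms$. Set $\Pi_c=\mu(z_c)^{1/2}|\Pi(z_c)|$ if $|z_c|<M-1$, and $\Pi_c=0$ otherwise. We claim that (9a) and (9b) imply

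$$\int_{-1}^1\Big(|w|^2+\frac{|\Pi|^2}{m^2+\Omega^2}\Big)dz\le C\Big(\frac{\Pi_c+\Phi}{m}+B\Big)^2 .\tag{14}$$

If $|z_c|\ge M-1$, then $|\Omega|\ge m$ on the support of $\zeta_0$. In that case (14) is (13) with $e_1=f_1/\Omega$ and $e_2=e+f_2/\Omega$.

Otherwise we subtract a local solution. For $0<s\le1$, let

$$\Pi_1=\Pi(z_c)+\int_{z_c}^zf_2,\qquad w_1=\Omega\int_{z_c\pm1}^z\frac{\kappa^2\Pi_1+f_1}{\Omega^2},$$

where $\pm$ is the sign of $z-z_c$. The Hardy operator $\phi\mapsto s\int_s^1\phi(s')s'^{-2}ds'$ is bounded on $L^2(0,1)$, and $\mu$ varies by a bounded factor on $s\le1$. So on this interval

$$\|w_1\|+\|\Pi_1\|/m\le C(\Pi_c+\Phi)/m .$$

Also $w_1=O(s^{-1/2})$, by Cauchy–Schwarz.

Let $\xi$ equal $1$ for $s\le1/2$, vanish for $s\ge1$, and be linear in between. The pair $(w-\xi w_1,\ \Pi-\xi\Pi_1)$ solves (12) with

$$e_1=\frac{(1-\xi)f_1}{\Omega}-\xi'w_1,\qquad e_2=e+\xi w_1+\frac{(1-\xi)f_2-\xi'\Pi_1}{\Omega}.$$

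Both have norm at most $C(\Pi_c+\Phi)/m$. Near $z_c$, this pair has $Y=\Omega^{-1}\int_{z_c}^z\Omega(w+e)=o(s^{1/2})$, so its $J$ tends to zero. Applying (13) with $\zeta_0$ and adding back the local solution proves (14).

By (14), the solution is controlled by the pressure at the critical level. The Squire equation forces this pressure to be small unless $k_y$ is. This is a quantitative form of the known singularity of oblique waves at a critical layer [15].

Suppose that $m^2>\theta$. If $|z_c|<M-1$, let $I=(z_c,z_c+\lambda)$ with $\lambda=\theta/m^2<1$, and let $\|\cdot\|_I$ be the unweighted $L^2(I)$ norm. Take a bump $\varphi\ge0$ of unit mass supported in $I$, with $\varphi\le C/\lambda$ and $|\varphi'|\le C/\lambda^2$. Equation (9a) gives

$$\kappa^2\int\varphi\Pi=-\int(\varphi'\Omega+2\varphi\Omega')\,w-\int\varphi f_1,$$

and $|\Pi(z_c)-\int\varphi\Pi|\le\lambda^{1/2}\|\Pi'\|_I$. Using (9b), we get

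$$|\Pi(z_c)|\le C\lambda^{-1/2}\big(m\|w\|_I+\|f_1\|_I+\|f_2\|_I+\|e\|_I\big).$$

By (9c), $|k_y|\,\|w\|_I\le Km\lambda\|\eta\|_I+\|f_3\|_I$. Therefore

$$\frac{|k_y|\Pi_c}{m}\le C\Big(m\lambda^{1/2}E+\frac{\Phi}{m\lambda^{1/2}}\Big)=C\big(\theta^{1/2}E+\theta^{-1/2}\Phi\big).$$

This bound is trivial if $|z_c|\ge M-1$. Inserting it in (14) proves (10).

Suppose instead that $m^2\le\theta$, which includes streamwise rolls. Where $|\Omega|\le2\theta^{1/2}$, equation (9c) gives directly

$$|k_yw|\le2\theta^{1/2}|\eta|+|f_3| .\tag{15}$$

For the remaining region, use (13) with $\zeta=\zeta_0\zeta_1$, where $\zeta_1=\min\{1,(|\Omega|\theta^{-1/2}-1)_+\}$. On the support of $\zeta_1$, the terms $e_1=f_1/\Omega$ and $e_2=e+f_2/\Omega$ have norm at most $C\theta^{-1/2}\Phi$. Moreover $|\zeta_1'|\le K$, and (15) holds wherever $\zeta_1'\ne0$. This proves (10) in all cases.

For the stress, put $q=\mathrm{Im}(w^*w')$. Then

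$$\kappa^2\mathrm{Re}(w^*u)=-k_xq-k_y\mathrm{Im}(w^*\eta).$$

By (9c), $k_y\sigma\,\mathrm{Im}(w^*\eta)=\mathrm{Im}(f_3^*\eta)$, which contributes $O(\Phi E)$. If $m\le\theta$, the term $k_xq$ contributes $O(\theta E^2)$ and (11) follows. So let $m>\theta$.

If $|z_c|<M-1$, multiply the solution by a constant phase so that $\Pi(z_c)$ is real. Equations (9a) and (9b) have real coefficients. Hence $(\mathrm{Im}\,w,\mathrm{Im}\,\Pi)$ satisfies (14) with $\Pi_c=0$, wherever $z_c$ lies. Also, by (9a),

$$|\Pi|\le C(m+|\Omega|)\big(|w|+|w'|+|f_1|/m\big).$$

For $\Gamma=\kappa^2\mathrm{Im}(w^*\Pi)=\kappa^2(\mathrm{Re}\,w\,\mathrm{Im}\,\Pi-\mathrm{Im}\,w\,\mathrm{Re}\,\Pi)$, it follows that

$$m\int_{-1}^1\frac{|\Gamma|\,dz}{m+|\Omega|}\le Cm\Big(\frac\Phi m+B\Big)\Big(E+\frac\Phi m\Big)\le CQ .\tag{16}$$

Equations (9a) and (9b) also give forced versions of the Eliassen–Palm relations [19]:

$$\Omega q=\Gamma+\mathrm{Im}(w^*f_1),\qquad \Gamma'=k_x\sigma q-\mathrm{Im}(w'^*f_1)+\kappa^2\mathrm{Im}\big(w^*(\Omega e+f_2)\big).$$

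If $|z_c|\ge2$, then $|\Omega|\ge m$ on $[-1,1]$. The first relation and (16) give $m\int_{-1}^1|q|\le CQ$.

If $|z_c|<2$, then $|\Omega|\le3Km$ on $[-1,1]$, and (16) gives $\int_{-1}^1|\Gamma|\le CQ$. Multiplying the second relation by $\psi/\sigma$ and integrating gives

$$\int\psi\,k_xq=-\int(\psi/\sigma)'\,\Gamma+O(\Phi E)=O(Q).$$

This proves (11), and completes the proof of the theorem. ∎

An exact solution shows that the exponent $1/2$ is optimal. Take $U=z$, $\nu=0$, $r=1$, a small $\tau>0$ and $a=\tau^2$. Consider the Kelvin wave [10] $\mathrm{Re}(\hat{\mathbf v}e^{i\mathbf n\cdot\mathbf x})$ with $\mathbf n=\sqrt2(1,1,-t)$ and

$$\hat v_z=\frac{a}{1+t^2/2},\qquad \frac{\hat v_x+\hat v_y}{\sqrt2}=\frac{t\,\hat v_z}{\sqrt2},\qquad \frac{\hat v_y-\hat v_x}{\sqrt2}=\frac1{\sqrt2}\int_{-\infty}^t\hat v_z\,dt' .$$

It solves (2) without force, has amplitude $O(a)$, and satisfies $\int\hat v_x\hat v_z\,dt=-\pi^2a^2/2$. Multiply it by $\Lambda(\tau t)$, where $\Lambda$ is smooth, equals $1$ on $[-1,1]$ and is supported in $(-2,2)$. This leaves a residual force of size $O(\tau a)$, present only when $|n_z|\ge\sqrt2/\tau$.

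To cancel the residual, put $N=5\sqrt2$ and add the two waves

$$a\cos(Nx)\,\mathbf e_z,\qquad \mathrm{Re}\big(\boldsymbol\beta e^{i(\mathbf n\cdot\mathbf x+Nx)}\big),\qquad \boldsymbol\beta\perp\mathbf n+N\mathbf e_x .$$

Their interaction at wavevector $\mathbf n$ has amplitude $\frac{ia}2\big(n_z\boldsymbol\beta+(\mathbf n\cdot\boldsymbol\beta)\mathbf e_z\big)$. Since $\mathbf n\cdot\boldsymbol\beta=-N\beta_x$, its part transverse to $\mathbf n$ is $\frac{ia}2\big(n_z\boldsymbol\beta+O(|\boldsymbol\beta|)\big)$. For small $\tau$ this map between two planes is invertible, so some $\boldsymbol\beta=O(\tau^2)$ cancels the residual. The longitudinal part goes into the pressure. All other new terms have wall-parallel wavenumber above $4$, and we take their sum as $\mathbf f$, so that $\mathbf f^r=0$.

Repeat this cycle with period $4/\tau$, and shift it at random in $x$, $y$ and $t$. The hypotheses of the theorem then hold for any $R$, with $d\le V\le Ca$ and $\theta\le C\tau$. Both left-hand sides of (4) and (5) are at least $c\tau a^2\ge c'\theta d^2$, while $\theta\to0$ with $\tau$. So neither inequality holds with an exponent larger than $1/2$.

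We turn to the consequences. Suppose that the left-hand side of (4), or of (5) under its extra hypothesis, is at least $\rho d^2>0$, with $\rho\ge2Ce^{-R/4r}$. Then $\theta\ge\rho/2C$, and so

$$Sr\le C'\Big(\frac V{\rho^2}+\frac{\nu}{r\rho^3}\Big).\tag{17}$$

For $V\sim\delta v$ and negligible viscosity, the ratio of the second term of the ISF to the first is thus bounded. A long range dominated by shear can exist only if its eddies lose both their stress and their spanwise-dependent normal motion.

In a uniform shear, $R$ is arbitrary. Suppose that $\nu\le SL_S^2$, so that $L_S$ is at least the dissipative scale. Suppose also that $V\le V_0\,SL_S(r/L_S)^\gamma$ at some $r\ge L_S$, with $\gamma\ge0$. The theorem gives

$$\big|[v_x^rv_z^r]\big|+r^2\big[(\partial_yv_z^r)^2\big]\le C(V_0)\,(SL_S)^2\,(r/L_S)^{(5\gamma-1)/2}.\tag{18}$$

In the strong-shear regime of [2], the velocity grows at most logarithmically up to the largest eddies. At the top of that range, any $\gamma>0$ is therefore allowed. A $k^{-1}$ range with fixed anisotropy and non-zero stress would keep the left-hand side of (18) of order $(SL_S)^2$. The right-hand side tends to zero for every $\gamma<1/5$, so such a range cannot be arbitrarily long.

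A $k^{-1}$ spectrum of the wall-parallel components alone is not excluded. Townsend [11] derived the inactivity of such motions from blocking by the wall, which applies for $r\gg z$. Equation (18) obtains it from the shear alone.

Consider next a channel of half-width $H$, with friction velocity $u_*$ and $Re_*=u_*H/\nu$. Assume that $U$ is increasing and concave on $[0,H]$, with $U(0)=0$ and $\nu U'(0)=u_*^2$. Let $z_1=z_1^+\nu/u_*$ and $z_2=bH$, with fixed $z_1^+>0$ and $0<b<1$.

We make one hypothesis on the fluctuations, a weak form of the attached-eddy picture. For every $z\in[2z_1,z_2]$, in the layer $[z/2,z]$ and at the scale $r=z/(4n)$,

$$V\le V_0u_*,\qquad r^2\big[(\partial_yv_z^r)^2\big]\ge\rho d^2>0 .$$

Here $n\ge1$, $V_0$ and $\rho$ are independent of $z$ and $Re_*$, and $\rho\ge2Ce^{-n/4}$, with $C$ taken for $K=2$. If the ratio $\rho$ decreases only as a power of $n$, as it would in an intermittent inertial range, this last condition holds for large $n$. Then, with constants independent of $Re_*$,

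$$zU'(z)\le C''u_*\quad\text{on }[z_1,z_2],\qquad U(H)\le C''u_*(1+\ln Re_*).\tag{19}$$

To prove this, let $z_m$ maximize $zU'(z)$ on $[z_1,z_2]$. If $z_m\le2z_1$, concavity gives $z_mU'(z_m)\le2z_1^+u_*$. Otherwise, concavity and maximality give $U'(z_m)\le U'\le2U'(z_m)$ on $[z_m/2,z_m]$. So (3) holds with $K=2$, and (17) applies. Since $\nu/z_m\le u_*/z_1^+$, it bounds $z_mU'(z_m)=4nSr$ by a multiple of $u_*$. Integrating, and using concavity below $z_1$ and above $z_2$, gives the second bound.

Thus the shear length $u_*/U'$ is at least proportional to $z$, which is one half of the estimate $L_S\sim z$ used in [2]. The friction coefficient $2u_*^2/U(H)^2$ is at least of order $1/\ln^2Re_*$. Nothing has been assumed about the dissipation. Some hypothesis on the fluctuations is needed, since laminar flow violates (19).

In summary, the Navier–Stokes equations reduce the shear term of the ISF, scale by scale, to the geometric mean (6). The result has several limits.

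- It bounds the contribution of one band of wall-parallel scales. The total stress, supplied by eddies near $L_S$, is not small.
- It does not derive refined similarity or anomalous exponents.
- The constants are not optimized, so there is no conflict with the fits of [2,6] over limited ranges.
- The optimal example is stirred at other wavenumbers. We do not know whether unstirred turbulence attains the exponent $1/2$.

The argument extends to convection with a mean wind. If the force has a component in the band, of root mean square at most $F_r$, then (8) still holds after adding $F_r/(Sd)$ to $\theta$. The rest of the proof is unchanged, and buoyancy is such a force.

The bound also suggests a constraint on Large-Eddy Simulation. An eddy viscosity proportional to $\Delta^2S$, as proposed in [2], drains eddies at the cutoff $\Delta$ at a rate of order $S$. For $\Delta\gg L_S$, the mean flow can feed them only at a rate of order $S\theta$. This heuristic comparison favours the later choice of subtracting the mean strain from the resolved one [20].

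---

[1] U. Frisch, *Turbulence* (Cambridge University Press, 1995).

[2] F. Toschi, E. Lévêque and G. Ruiz-Chavarria, Phys. Rev. Lett. **85**, 1436 (2000).

[3] R. Benzi, G. Amati, C. M. Casciola, F. Toschi and R. Piva, Phys. Fluids **11**, 1284 (1999).

[4] C. M. Tchen, J. Res. Natl. Bur. Stand. **50**, 51 (1953).

[5] C. M. Casciola, P. Gualtieri, R. Benzi and R. Piva, J. Fluid Mech. **476**, 105 (2003).

[6] C. M. Casciola, P. Gualtieri, B. Jacob and R. Piva, Phys. Rev. Lett. **95**, 024503 (2005).

[7] M. J. Lee, J. Kim and P. Moin, J. Fluid Mech. **216**, 561 (1990).

[8] J. C. R. Hunt and P. A. Durbin, Fluid Dyn. Res. **24**, 375 (1999).

[9] A. Lozano-Durán and H. J. Bae, J. Fluid Mech. **868**, 698 (2019).

[10] W. Thomson (Lord Kelvin), Phil. Mag. **24**, 188 (1887); H. K. Moffatt, in *Atmospheric Turbulence and Radio Wave Propagation* (Nauka, 1967).

[11] A. A. Townsend, *The Structure of Turbulent Shear Flow*, 2nd ed. (Cambridge University Press, 1976).

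[12] B. J. McKeon and A. S. Sharma, J. Fluid Mech. **658**, 336 (2010).

[13] R. R. Kerswell, arXiv:2612.28678.

[14] H. Jia, arXiv:1902.06849.

[15] D. J. Benney, J. Fluid Mech. **10**, 209 (1961); D. J. Benney and R. F. Bergeron, Stud. Appl. Math. **48**, 181 (1969).

[16] P. Constantin, W. E and E. S. Titi, Commun. Math. Phys. **165**, 207 (1994).

[17] N. I. Akhiezer and I. M. Glazman, *Theory of Linear Operators in Hilbert Space* (Dover, 1993), Appendix I.

[18] L. N. Howard, J. Fluid Mech. **10**, 509 (1961).

[19] A. Eliassen and E. Palm, Geofys. Publ. **22**(3), 1 (1961).

[20] E. Lévêque, F. Toschi, L. Shao and J.-P. Bertoglio, J. Fluid Mech. **570**, 491 (2007).
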